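\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cyl}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Unions of balls of unequal sizes]{Polynomial convexity of unions \\ of balls of unequal sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that a union of $N$ disjoint closed balls in $\C^n$ is polynomially convex if no four of the radii are comparable, with a constant that depends only on $N$.  Nothing is assumed about the centres or about the gaps between the balls.  In particular, four disjoint balls have a polynomially convex union whenever the ratio of the largest radius to the smallest exceeds an absolute constant.  We also extend Khudaiberganov's theorem from real centres to nearly real centres.  These are partial answers to Kallin's problem: we do not settle it for arbitrary balls of comparable size.
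\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
Some sixty years ago, Kallin proved that the union of three disjoint closed balls in $\C^n$ is polynomially convex, whereas the union of three disjoint polydiscs need not be \cite{Kallin1965}.  What happens for four or more balls is a well-known problem (see \cite{Nemirovski2008}, \cite{Stout2007}).  The positive results in the literature restrict the position of the centres.  Khudaiberganov treated centres in $\R^n$ \cite{Khudaiberganov1987}, Smirnov and Chirka allowed such balls to touch \cite{SmirnovChirka1991}, and Gorai considered centres in certain unions of Lagrangian subspaces \cite{Gorai2019}.  For arbitrary centres, Nemirovski showed that the union is rationally convex \cite{Nemirovski2008}.

We obtain polynomial convexity with no restriction on the centres.  For every $N$ there is $\epsilon>0$ such that any $N$ disjoint closed balls whose radii $r_1\geq\dots\geq r_N$ satisfy $r_{j+3}\leq\epsilon r_j$ for all $j$ have a polynomially convex union.  For $N=3$ this is Kallin's theorem.  For $N=4$ it answers the four-ball question whenever $r_4\leq\epsilon r_1$.  The conclusion also holds for arbitrary radii if the centres are nearly real.  Both statements are special cases of Theorem \ref{t:main}.  This falls short of a complete solution.  The theorem says nothing about four balls of comparable size whose centres are far from real, and since we argue by compactness, we get no numerical value for $\epsilon$.

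The point of the theorem is that $\epsilon$ does not depend on the gaps.  A small ball may nearly touch a large one, or be wedged between two large ones, and several small balls may cluster at many different scales.  In such configurations, the largest ball cannot always be separated from the others by a polynomial of bounded degree, as it is in Kallin's proof (Example \ref{e:degree}).

Our tools are Rossi's local maximum principle \cite{Rossi1960} and the subharmonicity of fibrewise maxima on hulls, which goes back to Wermer \cite{Wermer1975}.  We sweep around the largest ball with the quadrics that Kallin used, until another ball blocks the way.  After a parabolic rescaling near the obstruction, the small balls collapse into finitely many complex lines.  Such a set is pluripolar, and an induction on the number of small balls shows that the hull can be cut between them and the largest ball (Lemma \ref{l:cut}).  The sweep then continues.

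\section{A convexity theorem for unions of balls}

\noindent
By a ball we mean a closed Euclidean ball in $\C^n$.  Its radius is positive, except that a limit of balls may be a single point.  Let $B$ be the unit ball, $S=\partial B$, and let $\langle\cdot,\cdot\rangle$ be the Hermitian product.  We write $\D$ for the open unit disc, $\T$ for its boundary, and $\widehat K$ for the polynomial hull of a compact set $K$.

The following facts are standard \cite{Stout2007}.  If $\widehat K$ is a finite disjoint union of compact sets, then each of them is the hull of its intersection with $K$.  Compact subsets of $\R^n$ and unions of two disjoint compact convex sets are polynomially convex.  Adding finitely many points to a set preserves polynomial convexity.

Given $\epsilon>0$, consider two conditions on a set of four balls.
\begin{itemize}
\item[(R)]  The smallest radius is at most $\epsilon$ times the largest.
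\item[(I)]  For any three of the centres $c,c',c''$,
\[ \lvert\Im\langle c'-c,c''-c\rangle\rvert\leq\epsilon\,\lvert c'-c\rvert\,\lvert c''-c\rvert. \]
\end{itemize}
Condition (I) says that the centres are nearly isotropic.  Centres in $\R^n$ satisfy it for every $\epsilon$.

Our theorem rests on the next proposition, whose proof occupies the remaining sections.

\begin{proposition}  \label{p:separation}
Let $n\geq 2$ and $m\geq 1$.  For each $k$, let $L_k$ be the union of $m$ disjoint balls in $\C^n\setminus B$ of radius at most $1$.  Suppose that the centres and radii converge as $k\to\infty$, and that for some $\theta\in\R$, every limit ball of positive radius has its centre in $\R^n\cup e^{i\theta}\R^n$.  Then, for all large $k$, the polynomial hull of $B\cup L_k$ is $B\cup\widehat L_k$.
\end{proposition}

\begin{theorem}  \label{t:main}
For every $N$ there is $\epsilon>0$, independent of $n$, with the following property.  If a family of at most $N$ disjoint balls in $\C^n$ is such that every four of them satisfy {\rm (R)} or {\rm (I)}, then its union is polynomially convex.
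\end{theorem}

\begin{proof}
Suppose not.  For each $k$, choose a counterexample $K_k$ with $\epsilon=1/k$ and with as few balls as possible.  The hypothesis passes to subfamilies, so every proper subfamily has a polynomially convex union.  After taking a subsequence, the number of balls is a fixed number $m+1\geq 2$.

Let $V$ be the complex affine span of the centres of $K_k$.  If $K_k\cap V$ is polynomially convex, then the orthogonal projection onto $V$ maps $\widehat K_k$ into $K_k\cap V$.  This splits $\widehat K_k$ into the hulls of the individual balls, so $K_k$ is polynomially convex.  The converse is trivial.  Thus the ambient dimension is irrelevant, and we may take $n=m+1$.

Translate and dilate so that $B$ is a largest ball of $K_k$, and write $K_k=B\cup L_k$.  No real hyperplane missing $K_k$ has balls on both sides, for otherwise $K_k$ would be polynomially convex by minimality.  Hence $K_k$ has diameter at most $2(m+1)$, and we may assume that the centres and radii converge.

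Consider the limit balls of $L_k$ that have positive radius.  Suppose there are at least three.  Any three of them, together with $B$, are limits of quadruples that violate (R) for large $k$ and hence satisfy (I).  So the Hermitian products of their centres are real, and a unitary map takes all these centres into $\R^n$.  If there are exactly two, with centres $c$ and $c'$, choose $\theta$ so that $\langle c,e^{-i\theta}c'\rangle$ is real.  A unitary map then takes $c$ into $\R^n$ and $c'$ into $e^{i\theta}\R^n$.  If there is only one, we move its centre into $\R^n$.

In every case, Proposition \ref{p:separation} gives $\widehat K_k=B\cup\widehat L_k$ for large $k$.  By minimality $\widehat L_k=L_k$, so we have a contradiction.
\end{proof}

If $r_{j+3}\leq\epsilon r_j$ for all $j$, then every four of the balls satisfy (R), so we obtain the result stated in the introduction.  Kallin and Khudaiberganov separate the largest ball from the others by a quadratic polynomial.  In our setting no fixed degree suffices.

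\begin{example}  \label{e:degree}
Let $\omega=e^{2\pi i/3}$.  For small $d>0$, take three balls in $\C^2$ of radius $d/2$, externally tangent to $B$ at the points $p_j=(\sqrt{1-d^2},d\omega^j)$, $j=0,1,2$.  They are mutually disjoint.  Fix an integer $\nu$.  We claim that for small $d$, no algebraic curve of degree at most $\nu$ through $p_0$ misses the interiors of all four balls.

Suppose such curves exist for a sequence $d\to 0$.  In the coordinates $z=2(Z_1-1)/d^2$, $w=Z_2/d$, the interior of $B$ increases to $\{\Re z<-\lvert w\rvert^2\}$.  The open disc in which the $j$-th small ball meets the line $\C p_j$ tends to the half-plane $\{\Re z>-1,\ w=\omega^j\}$.  Normalised equations of the curves have a subsequence converging to a polynomial $f\neq 0$ with $f(-1,1)=0$.  By Hurwitz's theorem, $f$ has no zeros with $\Re z<-\lvert w\rvert^2$.  In particular, it does not vanish identically on any line $w=\omega^j$, so it has no zeros in the three half-planes either.  Letting $z\to-\infty$ and using Hurwitz's theorem once more, we see that the leading coefficient of $f$ with respect to $z$ is constant.

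The mean $\mu(w)$ of the roots of $f(\cdot,w)$ is therefore a polynomial.  It satisfies $\Re\mu(w)+\lvert w\rvert^2\geq 0$, so its degree is at most $2$, and equality holds at $1,\omega,\omega^2$.  A nonnegative quadratic function on $\R^2$ with three noncollinear zeros vanishes identically.  This one has Laplacian $4$, so the claim follows.

Now shrink the three small balls about their centres.  If they are shrunk by a sufficiently small amount, then no polynomial of degree at most $\nu$ maps their union and $B$ onto disjoint sets.  Indeed, such a polynomial has a level curve that misses all four balls and crosses the gap at $p_0$, and a limit of these curves would contradict the claim.  Yet the union of the four balls is polynomially convex for small $d$, by Theorem \ref{t:main}.
\end{example}

\section{Local maximum sets and their fibres}

\noindent
This section collects the basic properties of local maximum sets, a notion studied by S\l odkowski \cite{Slodkowski1986}.  They are essentially known, but we include the short proofs.

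A locally closed set $X\subset\C^n$, possibly empty, is a {\it local maximum set} if no smooth strictly plurisubharmonic function defined near a point of $X$ has a local maximum on $X$ at that point.  The property is local and invariant under biholomorphic maps.  If $K$ is compact, then $\widehat K\setminus K$ is a local maximum set.  Otherwise the exponential of a Levi polynomial would have a strict local maximum of its modulus on $\widehat K\setminus K$, which Rossi's principle forbids (\cite{Rossi1960}; see also \cite{Rosay2006}).

Convergence of closed sets is meant in the sense of Kuratowski.  Thus $X_k\to X$ if every point of $X$ is a limit of points of $X_k$, and every compact set that misses $X$ misses $X_k$ for large $k$.  Every sequence has a convergent subsequence.  We count the constant $-\infty$ as subharmonic and set $\max\varnothing=-\infty$.

\begin{lemma}  \label{l:basic}
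{\rm (a)}  Let $V$ be a bounded local maximum set, and let $u$ be upper semicontinuous on $\overline V$ and plurisubharmonic near $V$.  If $u\leq 0$ on $\overline V\setminus V$, then $u\leq 0$ on $V$.

{\rm (b)}  Let $X_k\to X$ and $K_k\to K$ be closed subsets of an open set in $\C^n$.  If each $X_k\setminus K_k$ is a local maximum set, then so is $X\setminus K$.

{\rm (c)}  Let $f$ be a polynomial that maps a set $X\subset\C^n$ properly into an open set $D\subset\C$.  Let $\phi:\C^n\to[-\infty,\infty)$ be continuous and plurisubharmonic, and set
\[ v_X(\zeta)=\max\{\phi(Z):Z\in X,\ f(Z)=\zeta\}. \]
If $\mu\in[-\infty,\infty)$ and $X\cap\{\phi>\mu\}$ is a local maximum set, then $\max\{v_X,\mu\}$ is subharmonic on $D$.

{\rm (d)}  Let $f:X\to D$ be as in {\rm (c)}.  If $X$ is a local maximum set, $D$ is connected, and $f(X)\neq D$, then $X$ is empty.
\end{lemma}

\begin{proof}
(a)  Otherwise, for small $\eta>0$, the maximum of $u+\eta\lvert Z\rvert^2$ on $\overline V$ is attained only on a compact subset of $V$.  Take a compact neighbourhood of this subset in $V$, and smooth plurisubharmonic functions $u_j$ decreasing to $u$ near that neighbourhood.  For large $j$, the function $u_j+\eta\lvert Z\rvert^2$ has a local maximum on $V$.

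(b)  A local maximum at $p\in X\setminus K$ can be made strict by subtracting a small multiple of $\lvert Z-p\rvert^2$.  The new function has a local maximum on $X_k\setminus K_k$ near $p$ for large $k$.

(c)  By properness, $v_X$ is upper semicontinuous.  Let $\Delta\Subset D$ be an open disc and $g$ be a harmonic polynomial with $g\geq\max\{v_X,\mu\}$ on $\partial\Delta$.  By (a), applied to $\phi-g\circ f$ on $X\cap\{\phi>\mu\}\cap f^{-1}(\Delta)$, the same inequality holds on $\Delta$.

(d)  Take $\phi=0$ and $\mu=-\infty$ in (c).  Then $v_X=-\infty$ on a nonempty open set, and hence on $D$.
\end{proof}

We shall often combine (c) with the fact that an arc is not thin at its end points (\cite{Ransford1995}, Theorem 3.8.3): if a function is subharmonic near $\zeta$ and at most $\mu$ on an open arc ending at $\zeta$, then it is at most $\mu$ at $\zeta$.

\begin{lemma}  \label{l:peak}
Let $W$ be a bounded open neighbourhood of $p\in S$, and let $\eta>0$.  Let $g$ be holomorphic near $\overline W$, with $\Re g\leq 0$ at the points of $B$ in its domain, and $\Re g(tp)>0$ for $t>1$ close to $1$.  Then $p$ has a neighbourhood that misses $X\setminus B$ for every compact set $X\subset\overline W$ such that $(X\cap W)\setminus B$ is a local maximum set and $\Re g\leq-\eta$ on $X\cap\partial W$.
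\end{lemma}

\begin{proof}
For $Z\notin B$ near $p$, there is a unitary map $U$ near the identity with $UZ=\lvert Z\rvert p$.  If $Z$ is close enough to $p$, depending only on $W$, $g$, and $\eta$, then $u=\Re g\circ U$ is defined near $\overline W$ and is nonpositive on $X\cap\partial W$ and on $B\cap\overline W$.  By Lemma \ref{l:basic}(a), $u\leq 0$ on $X$.  Since $u(Z)>0$, we have $Z\notin X$.
\end{proof}

\section{Cutting a hull along thin tubes}

\noindent
Here we prove the main technical result.  We use coordinates $(z,w)\in\C\times\C^{n-1}$ with $z=x+iy$, and take fibres with respect to $z$.  In the application, $G_k$ will be the largest ball, $P$ will contain another large ball that nearly touches it, and the tubes will contain the small balls.

Fix $\alpha,\delta,\gamma>0$ and an integer $m\geq 0$, and let
\[ \Omega=\{\lvert x\rvert<\alpha,\ y>0,\ \lvert w\rvert\leq\delta\}, \qquad P=\{x\geq\gamma\lvert w\rvert^2\}. \]
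Suppose we are given the following data for $k=1,2,\dots$.
\begin{enumerate}
\item  Smooth functions $\psi_k$ on $\{\lvert w\rvert\leq\delta\}$, convergent in the $C^2$ norm, with $\psi_k(0)=0$ and $\psi_k\geq\gamma\lvert w\rvert^2$.  We set $h_k=x+\psi_k(w)$ and $G_k=\{h_k\leq 0\}$.
\item  Points $a_{k1},\dots,a_{km}\to 0$, numbers $\lambda_k\to\infty$, and compact sets $L_k\subset\{h_k>0\}$ contained in the union of $P$ and the $m$ {\it tubes}
\[ \{h_k\geq\lambda_k\lvert w-a_{kj}\rvert^2\}, \qquad j=1,\dots,m. \]
\item  Bounded, relatively closed subsets $Y_k$ of $\Omega$ such that $Y_k\setminus(G_k\cup L_k)$ is a local maximum set.
\end{enumerate}
A {\it cut} of $Y_k$ above $\tau$ is a partition of $Y_k\cap\{y>\tau\}$ into relatively closed sets $Y_k^-$ and $Y_k^+$, possibly empty, such that $Y_k^-\cap L_k=\varnothing$ and $Y_k^+\cap G_k=\varnothing$.

Choose $C$ with $\psi_k\leq C\lvert w\rvert^2$ for all $k$, and let $d_k=\max_j\lvert a_{kj}\rvert$, with $d_k=0$ if $m=0$.  Then $G_k\subset\{x\leq 0\}$, and $L_k\subset\{x\geq-2Cd_k^2\}$ once $\lambda_k\geq 2C$.  For such $k$, every cut satisfies
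\begin{equation} \label{eq:sides}
Y_k^-\subset\{x\leq 0\}, \qquad Y_k^+\subset\{x\geq-2Cd_k^2\}.
\end{equation}
Indeed, the parts of $Y_k^-$ and $Y_k^+$ where these inequalities fail are bounded local maximum sets that project properly into half-strips, so they are empty by Lemma \ref{l:basic}(d).

\begin{lemma}  \label{l:cut}
For every $\tau>0$ and all large $k$, the set $Y_k$ has a cut above $\tau$.
\end{lemma}

\begin{proof}
It suffices to find cuts along some subsequence of any given subsequence, so we pass to subsequences freely.  We use induction on $m$.

Suppose first that $d_k=0$ for all $k$; this includes the case $m=0$.  For large $k$, the compact set $L_k$ lies in $P\cap\{h_k>0\}$, and hence in $\{x>\eta_k\}$ for some $\eta_k\in(0,\alpha)$.  By Lemma \ref{l:basic}(d), $Y_k$ misses $\{0<x<\eta_k\}$, and this gives a cut.

Now suppose that $d_k>0$ for all $k$.  Apply the dilation $(z,w)\mapsto(z/d_k^2,w/d_k)$, and keep the same names for the dilated objects.  The set $P$ and the form of the tubes are unchanged, and we want a cut above $\tau/d_k^2$.  The new functions $\psi_k$ converge in $C^2$ on compact sets to a quadratic form $\psi$ with $\gamma\lvert w\rvert^2\leq\psi\leq C\lvert w\rvert^2$.  We may assume that the new points $a_{kj}$ converge.  Let $b_0=0$, and let $b_1,\dots,b_l$ be the distinct nonzero limits.  They lie in the closed unit ball, and $l\geq 1$ because $\max_j\lvert a_{kj}\rvert=1$.  With $h=x+\psi(w)$, put
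\begin{gather*}
G=\{h\leq 0\}, \qquad \Lambda=\bigcup_{\nu=0}^l\{w=b_\nu\}, \\
M^+=P\cup(\Lambda\cap\{h\geq 0\}), \qquad M=G\cup M^+=G\cup P\cup\Lambda.
\end{gather*}
These sets are invariant under translations in $y$.  For large $k$, $\lvert w\rvert^2$ is bounded by a fixed multiple of $1+\lvert x\rvert$ on $G_k\cup L_k$.  Where $x$ is bounded, $G_k$ and $L_k$ eventually lie within any prescribed distance of $G$ and $M^+$, respectively.

There are four steps.  In the first we show that $Y_k$ can be cut wherever it is close to $M$.  In the other three we show that it is close to $M$ on the required range of $y$.

\smallskip
\noindent
{\it Step 1.}  Let $b_{k0}=0$.  For $\nu\geq 1$, let $b_{k\nu}$ be one of the sequences $a_{kj}$ tending to $b_\nu$.  Let $z_\nu=x_\nu+iy_\nu$ be the sum of $z$ and the complex affine function of $w$ that is real at $b_{k\nu}$ and whose real part is the first-order Taylor polynomial of $\psi_k$ at $b_{k\nu}$.  Then $z_0=z$.  In the coordinates $(z_\nu,w-b_{k\nu})$, on any fixed ball in the second variable, $h_k$ has the form required in (1) for large $k$, with $\gamma/2$ in place of $\gamma$.  These coordinates depend on $k$ and converge as $k\to\infty$.  Consider the cylinders
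\[ \Cyl_\nu=\{\lvert w-b_{k\nu}\rvert\leq\rho,\ \lvert x_\nu\rvert\leq\sigma\}, \qquad
\Cyl_\nu'=\{\lvert w-b_{k\nu}\rvert<\rho,\ \lvert x_\nu\rvert<\sigma/2\}. \]
The {\it side} of $\Cyl_\nu$ is the part where $\lvert w-b_{k\nu}\rvert=\rho$.

Let $A=2C+1$.  Choose $\rho>0$ and then $\sigma\in(0,\gamma\rho^2)$ so small that the following hold for large $k$.  The balls $\{\lvert w-b_\nu\rvert\leq 2\rho\}$ are disjoint.  On $\Cyl_\nu$ we have $\lvert x\rvert<A$ and $\lvert y_\nu-y\rvert<1$.  For $\nu\geq 1$, we have $x<0$ on $\Cyl_\nu$, so $\Cyl_\nu$ misses $P$.

In the limit, the sides miss $M$.  Within the limit of $\Cyl_\nu$ we have $G\subset\{x_\nu\leq 0\}$ and $M^+\subset\{x_\nu\geq 0\}$, and $G\cap M^+$ is the union of the axes $\{w=b_\nu,\ x_\nu=0\}$.  Let $U^-$ and $U^+$ be the sets of points in $\{\lvert x\rvert\leq A\}$ at distance at most $\eta$ from $G$ and $M^+$, respectively.  They are compact modulo translations in $y$.  We can therefore fix $\eta\in(0,1)$ so that, for large $k$,
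\begin{itemize}
\item  $U^-\cup U^+$ misses the sides of the cylinders,
\item  $U^-\cap U^+\subset\bigcup_\nu\Cyl_\nu'$,
\item  $x_\nu<\sigma/2$ on $U^-\cap\Cyl_\nu$, and $x_\nu>-\sigma/2$ on $U^+\cap\Cyl_\nu$.
\end{itemize}
Say that $Y_k$ is {\it thin above} $t$ if $Y_k\cap\{\lvert x\rvert\leq A,\ y>t\}\subset U^-\cup U^+$.  We claim that if $Y_k$ is thin above $t_k\geq 0$ for each $k$, then $Y_k$ has a cut above $t_k+3$ for large $k$.

Translate so that $t_k=0$.  By thinness, the set $Y_k\cap\Cyl_\nu\cap\{\lvert x_\nu\rvert<\sigma,\ y_\nu>1\}$ misses the side of $\Cyl_\nu$.  It is thus open in $Y_k$, and it satisfies (3) in the coordinates $(z_\nu-i,w-b_{k\nu})$.  For large $k$, only the tubes with $a_{kj}\to b_\nu$ meet $\Cyl_\nu$.  For $\nu=0$ there are fewer than $m$ of them.  For $\nu\geq 1$, the set $P$ is absent, and the tube centred at $b_{k\nu}$ lies in $\{x_\nu\geq\gamma\lvert w-b_{k\nu}\rvert^2\}$, so it can take the place of $P$.  Again fewer than $m$ tubes remain.  By induction, each of these sets has a cut above $y_\nu=2$ relative to $G_k$ and $L_k\cap\Cyl_\nu$.  By (\ref{eq:sides}), for large $k$ this cut gives a point the sign of $x_\nu$ whenever $\lvert x_\nu\rvert\geq\sigma/2$.

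Now assign a sign to each point of $Y_k\cap\{y>3\}$.  On $\overline{\Cyl_\nu'}$, use the cut just found.  On $\{\lvert x\rvert\leq A\}\setminus\bigcup_\nu\Cyl_\nu'$, give the points of $U^\pm$ the sign $\pm$.  On $\{\lvert x\rvert\geq A\}$, use the sign of $x$.  Each rule is locally constant on a relatively closed set, and the rules agree on the overlaps.  Points of $G_k$ receive the sign $-$, and points of $L_k$ the sign $+$.  This proves the claim.

\smallskip
\noindent
{\it Step 2.}  Let $t_k$ be the least $t\geq\tau/(2d_k^2)$ such that $Y_k$ is thin above $t$.  It exists because $Y_k$ is bounded.  If $t_k=\tau/(2d_k^2)$ for infinitely many $k$, then Step 1 finishes the proof.  We assume that $t_k>\tau/(2d_k^2)$ for all $k$ and derive a contradiction.

Translate so that $t_k=0$.  Then $Y_k$ is thin above $0$, but it has a point outside $U^-\cup U^+$ with $\lvert x\rvert\leq A$ and $-1\leq y\leq 0$.  We claim that
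\begin{equation} \label{eq:growth}
\lvert w\rvert\leq C_1(1+\lvert z\rvert)^{1/2} \quad\text{on } Y_k,
\end{equation}
with $C_1$ independent of $k$.  Using the principal square root, set
\[ u=\log\lvert w\rvert-\log\big\lvert 1+\sqrt{1+iz}\,\big\rvert. \]
The second term is continuous on $\C$, harmonic off the ray $\{x=0,\ y\geq 1\}$, and differs from $-\frac12\log(1+\lvert z\rvert)$ by a bounded function.  So $u$ has an upper bound independent of $k$ on $G_k\cup L_k$, and by thinness also on the part of $Y_k$ over the ray.  The same is true on $\overline{Y_k}\setminus Y_k$.  Indeed, there $z$ lies on the boundary of the dilated and translated half-strip, so $\lvert z\rvert\geq\min\{\alpha,\tau/2\}/d_k^2$, while $\lvert w\rvert\leq\delta/d_k$.  Lemma \ref{l:basic}(a), applied to the rest of $Y_k$, gives (\ref{eq:growth}).

The half-strips exhaust $\C$, and we may assume that $Y_k$ converges to a closed set $Y\subset\C^n$.  It satisfies (\ref{eq:growth}), and $Y\setminus M$ is a local maximum set.  The points outside $U^-\cup U^+$ found above form a bounded sequence, so
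\begin{equation} \label{eq:notin}
Y\not\subset M.
\end{equation}

\smallskip
\noindent
{\it Step 3.}  We show that $Y\cap\{x=0\}\subset\Lambda$.  Define $v_X$ as in Lemma \ref{l:basic}(c), with $f=z$ and
\[ \phi=\sum_{\nu=0}^l\log\lvert w-b_\nu\rvert. \]
Our aim is to prove that $v_Y=-\infty$ on $i\R$.  For each $\mu\in\R$, we have $\phi\leq\mu$ on the part of $M$ where $\lvert x\rvert$ is small enough.  Hence Lemma \ref{l:basic}(c) and the non-thinness of arcs give the following.
\begin{itemize}
\item[$(*)$]  Let $X\subset Y$ be closed over a neighbourhood of $it\in i\R$, and let $X\setminus M$ be a local maximum set there.  If $v_X=-\infty$ on an open segment ending at $it$, then $v_X(it)=-\infty$.
\end{itemize}

By Step 1, the sets $Y_k$ have cuts above $3$.  Let $Y^\pm$ be limits of $Y_k^\pm$ over $\{y>3\}$.  Then $Y^-\setminus G$ and $Y^+\setminus M^+$ are local maximum sets, and by (\ref{eq:sides}), $Y^-\subset\{x\leq 0\}$ and $Y^+\subset\{x\geq-2C\}$.  Over the quadrant $\{x<0,\ y>3\}$ we have $M^+\subset\Lambda$, so $v_{Y^+}$ is subharmonic there.  It equals $-\infty$ for $x<-2C$, and hence on the whole quadrant.  Applying $(*)$ to $Y^-$ and $Y^+$ with horizontal segments, we get $v_Y(iy)=-\infty$ for $y>3$.

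Let $t\leq 3$ be the infimum of the numbers $t'$ such that $v_Y(iy)=-\infty$ for all $y>t'$, and suppose that $t$ is finite.  By $(*)$, $v_Y(it)=-\infty$.  So $Y$ misses the compact set $\{x=0,\ t\leq y\leq 3,\ \lvert w\rvert=\rho\}$.  Since $Y_k$ is thin above $0$, there is $\beta\in(0,\sigma)$ such that for large $k$, $Y_k$ misses
\[ \{\lvert x\rvert\leq\beta,\ y\geq t-2\beta,\ \lvert w\rvert=\rho\}. \]
Fewer than $m$ tubes meet $\Cyl_0$, and their centres tend to $0$.  By induction, the set $Y_k\cap\{\lvert x\rvert<\beta,\ y>t-2\beta,\ \lvert w\rvert<\rho\}$ has a cut above $t-\beta$.

Pass to the limit and use (\ref{eq:sides}).  Over the half-strip $D=\{\lvert x\rvert<\beta,\ y>t-\beta\}$, the set $Y$ is the union of three relatively closed sets
\[ X^-\subset\{x\leq 0\}, \qquad X^+\subset\{x\geq 0\}, \qquad X'\subset\{\lvert w\rvert\geq\rho\}, \]
each of which is a local maximum set outside $M$.  By $(*)$, $v_{X^-}=v_{X^+}=-\infty$ on $D\cap i\R$.  Since $\beta<\gamma\rho^2$, the set $X'$ misses $G\cup P$, so $v_{X'}$ is subharmonic on $D$.  It equals $-\infty$ on a ray, and hence on $D$.  Thus $v_Y(iy)=-\infty$ for $y>t-\beta$, contrary to the choice of $t$.

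\smallskip
\noindent
{\it Step 4.}  By (\ref{eq:notin}), there is a point $(z^0,w^0)\in Y\setminus M$.  By Step 3, $z^0$ lies in one of the two half-planes $\{\pm x>0\}$; call it $H$.  Over $H$, the set $G\cup P$ is $\{\lvert x\rvert\geq\chi(w)\}$, where $\chi$ is one of the convex functions $\psi$ and $\gamma\lvert w\rvert^2$.  Let $\ell\leq\chi$ be the real affine function tangent to $\chi$ at $w^0$.  Then $\ell(w^0)>\lvert\Re z^0\rvert$.

By (\ref{eq:growth}), there is $C_2>0$ such that the function
\[ u_0=\phi(w)-C_2\big(1+\Re\,(\pm z)^{3/4}\big) \]
is at most $-\lvert z\rvert^{3/4}$ on the part of $Y$ over $\overline H$.  For $s>0$, the function $u=\ell(w)-\lvert x\rvert+su_0$ is plurisubharmonic over $H$ and upper semicontinuous over $\overline H$.  On the part of $Y$ over $\overline H$, it is nonpositive at the points of $M$, which by Step 3 include all points with $x=0$.  By (\ref{eq:growth}), it is also nonpositive where $\lvert z\rvert$ is large.  By Lemma \ref{l:basic}(a), $u(z^0,w^0)\leq 0$.  Since $u_0(z^0,w^0)$ is finite, letting $s\to 0$ gives $\ell(w^0)\leq\lvert\Re z^0\rvert$, a contradiction.
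\end{proof}

\section{Kallin's quadrics and the largest ball}

\noindent
Let $L_k$ be as in Proposition \ref{p:separation}, and let $L$ be the union of the limit balls.  Put $K_k=B\cup L_k$, and let $Y_k$ be the closure of $\widehat K_k\setminus B$.  Then $Y_k\setminus K_k$ is a local maximum set.  If $Y_k$ misses $B$, then $Y_k\subset\widehat L_k$ by Lemma \ref{l:basic}(a), and so $\widehat K_k=B\cup\widehat L_k$.  Our task is therefore to show that $Y_k\cap B=\varnothing$ for large $k$.

As before, we may pass to a subsequence and assume that $Y_k$ converges to a compact set $Y$.  Then $Y$ misses the interior of $B$, and $Y\setminus(B\cup L)$ is a local maximum set.  Call $p\in S$ {\it detached} if some neighbourhood of $p$ misses $Y_k\cap B$ for all large $k$.  By compactness, it is enough to show that every point of $S$ is detached.

Let $Q(Z)=Z_1^2+\dots+Z_n^2$.  For $0<s\leq 1$, define coordinates near the point $e_1=(1,0,\dots,0)$ by
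\[ w=(Z_2,\dots,Z_n)/Z_1, \qquad z=\log Z_1+\tfrac{1-s}2\log(1+q(w)), \]
where $q(w)$ is the sum of the squares of the components of $w$.  Then
\begin{equation} \label{eq:logQ}
\log Q=2z+s\log(1+q(w)).
\end{equation}
Also, $\log\lvert Z\rvert=x+\psi(w)$, where for $\lvert w\rvert\leq\frac12$,
\[ \psi(w)=\tfrac12\log(1+\lvert w\rvert^2)-\tfrac{1-s}2\log\lvert 1+q(w)\rvert\geq\tfrac s4\lvert w\rvert^2. \]
Call $\delta\in(0,\frac14)$ {\it admissible} if the boxes $\{\lvert z\rvert\leq 2\delta,\ \lvert w\rvert\leq\delta\}$, $0<s\leq 1$, lie in a common compact set that meets only those limit balls that contain $e_1$.  All sufficiently small $\delta$ are admissible.  Let
\[ \Gamma(s,\delta)=\{x=0,\ 0\leq y\leq\delta,\ \lvert w\rvert=\delta\}\cup\{z=i\delta,\ \lvert w\rvert\leq\delta\}. \]
The next lemma does not use the hypothesis on the centres of the limit balls.  We may therefore apply it after any unitary change of coordinates, or after complex conjugation.

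\begin{lemma}  \label{l:detach}
If $Y$ misses $\Gamma(s,\delta)$ for some $s$ and some admissible $\delta$, then $e_1$ is detached.
\end{lemma}

\begin{proof}
Consider a ball of $L_k$ with radius $r$.  Let $Z^0$ be its point nearest the origin and $e=Z^0/\lvert Z^0\rvert$.  On the ball, $\Re\langle Z-Z^0,e\rangle\geq\lvert Z-Z^0\rvert^2/(2r)$, so
\begin{equation} \label{eq:ball}
\lvert Z\rvert^2\geq\lvert\langle Z,e\rangle\rvert^2\geq 1+\lvert Z-Z^0\rvert^2/r.
\end{equation}
By (\ref{eq:ball}), each ball that shrinks to $e_1$ lies in a tube $\{x+\psi(w)\geq\lambda_k\lvert w-w(Z^0)\rvert^2\}$ with $\lambda_k\to\infty$.

The limit balls have disjoint interiors, so at most one of positive radius contains $e_1$.  If there is one, we apply unitary maps tending to the identity so that $e=e_1$ for the corresponding ball of each $L_k$.  This affects neither $Y$ nor the conclusion.  On that ball, (\ref{eq:ball}) and $r\leq 1$ give $\lvert Z_1\rvert^2(1-\lvert w\rvert^2)\geq 1$.  Since $\lvert 1+q(w)\rvert\geq 1-\lvert w\rvert^2$, we get
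\[ x\geq-\tfrac s2\log(1-\lvert w\rvert^2)\geq\tfrac s2\lvert w\rvert^2. \]
Thus $\psi$ and the part of $L_k$ in the box satisfy conditions (1) and (2) of the previous section, with $\gamma=s/4$.

By hypothesis, there is $\alpha\in(0,\delta/2)$ such that for large $k$, $Y_k$ has no points with $\lvert w\rvert=\delta$ or $y=\delta$ in the set $\{\lvert x\rvert\leq\alpha,\ -2\alpha\leq y\leq\delta,\ \lvert w\rvert\leq\delta\}$.  Hence the part of $Y_k$ in the interior of this set satisfies condition (3) over the half-strip $\{\lvert x\rvert<\alpha,\ y>-2\alpha\}$.  By Lemma \ref{l:cut}, it has a cut $Y_k^\pm$ above $-\alpha$ for large $k$.  The set $Y_k^-\setminus B$ is a local maximum set, and $Y_k^-\subset\{x\leq 0\}$ by (\ref{eq:sides}).

Let $W=\{\lvert x\rvert<\alpha/2,\ \lvert y\rvert<\alpha/2,\ \lvert w\rvert<\delta\}$ and $g=z+z^2$.  Then $\Re g=x+x^2-y^2$ is nonpositive on $B$ near $\overline W$, and it has a negative upper bound, independent of $k$, on $Y_k^-\cap\partial W$.  By Lemma \ref{l:peak}, a fixed open neighbourhood $U\subset W$ of $e_1$ misses $Y_k^-\setminus B$.  Now $Y_k^-\cap U$ is open in $Y_k$, and $Y_k\setminus B$ is dense in $Y_k$, so $Y_k^-\cap U$ is empty.  Therefore $Y_k\cap U$ lies in $Y_k^+$, which misses $B$.
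\end{proof}

\begin{proof}[Proof of Proposition \ref{p:separation}]
We begin with Kallin's computation \cite{Kallin1965}.  Take a limit ball with centre $c\in\R^n$ and radius $r\in(0,1]$.  Then $\lvert c\rvert\geq 1+r\geq 2r$.  If $Z=\xi+i\xi'$ lies in this ball, with $\xi,\xi'\in\R^n$, then $\lvert\xi\rvert\geq\lvert c\rvert-r\geq\lvert c\rvert/2$.  Hence
\[ \Re Q(Z)=\lvert\xi\rvert^2-\lvert\xi'\rvert^2\geq\lvert\xi\rvert^2+(\lvert c\rvert-\lvert\xi\rvert)^2-r^2\geq(\lvert c\rvert-r)^2\geq 1. \]
Equality throughout is possible only at a point where the ball touches $B$.  For a centre in $e^{i\theta}\R^n$, the same holds with $e^{-2i\theta}Q$ in place of $Q$.

Let $F\subset L$ be the finite set consisting of the limit balls of radius zero and the points where the other limit balls touch $B$.  We have shown that
\begin{equation} \label{eq:F}
L\cap\{\lvert Q\rvert\leq 1\}\subset F,
\end{equation}
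and that $Q(L)$ lies in the union of $Q(F)$ and two closed half-planes disjoint from $\D$.  Also, $Q(B)=\overline\D$.  For $\zeta\in\T$, the set $S_\zeta=B\cap Q^{-1}(\zeta)$ equals $\sqrt\zeta\,(S\cap\R^n)$, so $S_\zeta\cup F$ is polynomially convex.

Let $E=Q(Y)$.  We will find a point of $\T$ outside $E$, and then move around $\T$ starting from that point.

\smallskip
\noindent
{\it Step 1.}  Suppose $\zeta\in\T$ is an end point of an open arc in $\C\setminus E$.  Then
\begin{equation} \label{eq:fibre}
Y\cap Q^{-1}(\zeta)\subset S_\zeta\cup F.
\end{equation}
To see this, let $f$ be a polynomial with $\lvert f\rvert<1$ on $S_\zeta\cup F$.  By (\ref{eq:F}), $\lvert f\rvert<1$ on $(B\cup L)\cap Q^{-1}(V)$ for a small disc $V$ centred at $\zeta$.  By Lemma \ref{l:basic}(c), applied to $Q$ and $\phi=\log\lvert f\rvert$, the function $\max\{v_Y,0\}$ is subharmonic on $V$.  It vanishes on the arc, and hence at $\zeta$.  So $\lvert f\rvert\leq 1$ on $Y\cap Q^{-1}(\zeta)$, which proves (\ref{eq:fibre}).

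\smallskip
\noindent
{\it Step 2.}  We show that $\T\not\subset E$.  The complement of the two half-planes is an unbounded convex open set containing $\D$.  Since $Q(F)$ is finite, there is a closed ray from some $\zeta\in\T$ to infinity that misses $Q(L)$ and meets $\overline\D$ only at $\zeta$.  Let $V$ be a small disc centred at $\zeta$ whose closure misses $Q(L)$.  For large $k$, the set $\overline V\setminus\overline\D$ lies in the unbounded component of $\C\setminus Q(K_k)$.  Hence $\lvert Q\rvert\leq 1$ on $Y_k\cap Q^{-1}(\overline V)$.

It follows that $V\setminus\overline\D$ misses $E$, so $Y\cap Q^{-1}(\zeta)\subset S_\zeta$ by Step 1.  At any $p\in S_\zeta$, we can apply Lemma \ref{l:peak} to the sets $Y_k\cap\overline W$, where $g=\bar\zeta Q-1$ and $W$ is the intersection of $Q^{-1}(V)$ with a large open ball.  We obtain a neighbourhood of $p$ that misses $Y_k$ for large $k$, so $p\notin Y$.  Thus $\zeta\notin E$.

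\smallskip
\noindent
{\it Step 3.}  Let $\zeta$ be an end point of an open arc $J\subset\T\setminus E$.  We show that every $p\in S_\zeta$ is detached.  Apply a unimodular scalar, a real orthogonal map, and complex conjugation if necessary.  These preserve (\ref{eq:F}) and (\ref{eq:fibre}), and allow us to assume that $\zeta=1$, $p=e_1$, and $J$ leaves $1$ upwards.  Choose an admissible $\delta$ such that $e^{2iy}\in J$ for $0<y\leq\delta$.

By Lemma \ref{l:detach}, it suffices to show that $Y$ misses $\Gamma(s,\delta)$ for some $s$.  Suppose instead that there is $Z^s\in Y\cap\Gamma(s,\delta)$ for every $s$, with $z$-coordinate $iy_s$.  Along a sequence $s\to 0$, we have $Z^s\to Z\in Y$ and $y_s\to y\in[0,\delta]$.  By (\ref{eq:logQ}), $Q(Z)=e^{2iy}$, so $y=0$.  Hence $\lvert w(Z)\rvert=\delta$.  Since $\delta$ is admissible, $Z\notin F\cup\{e_1\}$.  By (\ref{eq:fibre}), $Z$ is real, so $q(w(Z))=\delta^2$.  By (\ref{eq:logQ}) again,
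\[ \log Q(Z^s)=2iy_s+s\big(\log(1+\delta^2)+o(1)\big). \]
These points tend to $0$ in the sector where the argument is between $-\pi/4$ and $\pi/2$.

Let $\phi=\sum_a\log\lvert\,\cdot-a\rvert$, where $a$ runs through $F\cup\{e_1\}$, and choose $C_0>0$ with $\phi\leq C_0$ on $Y$.  Fix $\mu<0$.  Let $H=\{t\in\C:\Re t>0,\ \lvert t\rvert<\rho\}$, where $\rho<\delta$ is so small that $\phi\leq\mu$ on $L\cap Q^{-1}(\exp H)$.  This is possible by (\ref{eq:F}).  The ball $B$ misses $Q^{-1}(\exp H)$.  By Lemma \ref{l:basic}(c), the function $\max\{v_Y\circ\exp,\mu\}$ is subharmonic on $H$.  It is at most $C_0$, and it equals $\mu$ near the segment $(0,i\rho)$ because $J$ misses the compact set $E$.  The harmonic measure of this segment in $H$ at $\log Q(Z^s)$ has lower limit at least $\frac14$.  By the two-constants theorem,
\[ \phi(Z)=\lim\phi(Z^s)\leq C_0+\mu/4. \]
Since $\mu$ was arbitrary, $Z\in F\cup\{e_1\}$, a contradiction.

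Thus all points of $S_\zeta$ are detached.  By compactness, there is a small disc $V_\zeta$ centred at $\zeta$ such that
\begin{equation} \label{eq:over}
Y_k\cap B\cap Q^{-1}(V_\zeta)=\varnothing \quad\text{for large } k.
\end{equation}
Over $V_\zeta$, therefore, $Y_k\setminus L_k$ is a local maximum set, and so is $Y\setminus L$.  By (\ref{eq:F}), we may shrink $V_\zeta$ so that $V_\zeta\cap\overline\D\cap Q(L)\subset\{\zeta\}$.  Then $(V_\zeta\cap\overline\D)\setminus Q(L)$ is connected and meets $J$.  By Lemma \ref{l:basic}(d), $E$ misses the component of $V_\zeta\setminus Q(L)$ that contains it.  Hence
\begin{equation} \label{eq:pass}
E\cap V_\zeta\cap\overline\D\subset\{\zeta\}\cap Q(F).
\end{equation}

\smallskip
\noindent
{\it Step 4.}  Let $T$ be the largest open subset of $\T$ with $E\cap T\subset Q(F)$.  By Step 2, $T$ is not empty.  If $T\neq\T$, take an end point $\zeta\notin T$ of a component of $T$.  Since $Q(F)$ is finite, Step 3 applies at $\zeta$, and (\ref{eq:pass}) gives $\zeta\in T$.  So $T=\T$, and Step 3 applies at every point of $\T$.

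The discs $V_\zeta$ cover an annulus $\{R\leq\lvert\zeta\rvert\leq 1\}$ with $R<1$.  By (\ref{eq:over}), every $p\in S$ with $\lvert Q(p)\rvert\geq R$ is detached.  By (\ref{eq:pass}), $E$ misses the circle of radius $R$, so $Y'=Y\cap\{\lvert Q\rvert<R\}$ is compact.  By (\ref{eq:F}), $Y'\setminus(B\cup F)$ is a local maximum set.  As $B\cup F$ is polynomially convex, Lemma \ref{l:basic}(a) gives $Y'\subset B\cup F$.

Let $p\in S\setminus F$ with $\lvert Q(p)\rvert<R$.  Let $W$ be a small open ball centred at $p$ whose closure lies in $\{\lvert Q\rvert<R\}\setminus L$, and let $g=\langle\cdot,p\rangle-1$.  Then $Y\cap\partial W\subset B\setminus\{p\}$, so $\Re g$ has a fixed negative upper bound on $Y_k\cap\partial W$ for large $k$.  By Lemma \ref{l:peak}, $p\notin Y$.  So $p$ is detached, and we conclude that $Y'\subset F$.

Finally, let $p\in S\cap F$ with $\lvert Q(p)\rvert<R$.  Then $Y$ misses a punctured neighbourhood of $p$.  After moving $p$ to $e_1$ by a unitary map, we can apply Lemma \ref{l:detach} with $s=1$ and $\delta$ small.  Hence every point of $S$ is detached.
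\end{proof}

\end{document}
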